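\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Products of Polynomial Ensembles without Transforms]{Products of Random Matrices from Polynomial Ensembles without the Spherical Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kieburg and K\"osters proved that a polynomial ensemble remains a polynomial ensemble under multiplication by an independent random matrix from a polynomial ensemble of derivative type, and that the weights change by a Mellin convolution. Their proof rests on harmonic analysis on $\GL(n,\C)$. We give a short and self-contained proof under the same hypotheses. It uses the QR decomposition, the interlacing law for a corner of a Hermitian matrix, the fundamental theorem of calculus and an integration by parts. No transform is taken, and none has to be inverted.
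\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

The singular values of a product of independent complex random matrices can often be described exactly at finite matrix dimension. For Ginibre matrices this goes back to \cite{AKW}. Kuijlaars and Stivigny \cite{KS} recognized that the structure which survives multiplication is that of a \emph{polynomial ensemble}, where the squared singular values have a joint density proportional to
\begin{equation}
\label{eq:intro}
\Delta_n(a)\,\det[w_{j-1}(a_k)]_{j,k=1,\ldots,n},
\qquad
\Delta_n(a):=\prod_{1\le j<k\le n}(a_k-a_j).
\end{equation}
Multiplication by a Ginibre matrix \cite{KS} or by a truncated unitary matrix \cite{KKS,Kuijlaars} replaces each weight $w_j$ by its Mellin convolution with a fixed function.

Kieburg and K\"osters \cite[Theorem 3.3]{KK} found the general statement behind these results. Let $X_1$ be bi-unitarily invariant and of \emph{derivative type}, meaning that its weights are $(-x\,d/dx)^j\omega$ for a single function $\omega$. Let $X_2$ be independent of $X_1$, with arbitrary weights $w_j$. Then $X_1X_2$ belongs to the polynomial ensemble whose weights are the Mellin convolutions $\omega\circledast w_j$. The aim of this work is an elementary proof of this \emph{transfer theorem}.

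All proofs of the general theorem that we know of, in \cite{KK} and in the extensions \cite{FKK,Kieburg}, compute the spherical transforms of both sides. They need the Gelfand--Na\u{\i}mark formula for the spherical functions \cite{GN}, the functional equation of these functions, and the injectivity of the spherical transform \cite[Chapter IV]{Helgason}. Andr\'eief's identity and the Mellin transform are then used to compare the two sides.

We work instead with the \emph{pivots} of a matrix $X=QR$, that is, with the vector $r_X=(R_{11}^2,\ldots,R_{nn}^2)$. Pivots multiply when independent invariant matrices are multiplied. They are tied to the singular values by an explicit differential operator $L_n$: if $X$ is invariant and its squared singular values have the density $\Delta_n h$, then
\begin{equation}
\label{eq:intro-key}
\E\,(L_n\psi)(r_X)=\mathrm{const}\cdot\int\psi(a)\,h(a)\,da
\end{equation}
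for all test functions $\psi$. For $n=2$ the first pivot is uniformly distributed between the two squared singular values, and Eq.~\eqref{eq:intro-key} is the fundamental theorem of calculus. The general case follows by induction. To obtain the transfer theorem, we use this relation once for the product and once for each factor, with an integration by parts in between. Since the test function is arbitrary, the density of the product can be read off at the end.

Several ingredients have a history. The corner law in Lemma~\ref{lem:corner} is \cite[Proposition 4.2]{Baryshnikov}, and we prove it by the change of variables familiar from \cite{Anderson,FR}. Induction over corners is the classical route to the spherical functions of $\GL(n,\C)$, see \cite{GN} and the comments in \cite{Neretin}. Indeed, for power functions $\psi$, Proposition~\ref{prop:key} is equivalent to the Gelfand--Na\u{\i}mark formula. The closest earlier work is that of Kieburg and Zhang \cite[Proposition 14]{KZ}. Their \emph{derivative principle} is a version of Eq.~\eqref{eq:intro-key} for densities, obtained by harmonic analysis under regularity assumptions; see \cite{CDKW} for the additive analogue. Pivots also occur in \cite[Section 5]{KK}, where they are studied by means of the spherical transform, and Kuijlaars \cite{Kuijlaars} used the corner law to treat truncated unitary factors. Our contribution is the direct argument with test functions, in which the derivative principle becomes a calculus identity and yields the theorem with nothing left to invert. None of the results just listed is assumed below.

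The paper has the following structure. Section~\ref{sec:prelim} contains the definitions and two lemmas from linear algebra. In Section~\ref{sec:main} we prove Eq.~\eqref{eq:intro-key} and the transfer theorem. Section~\ref{sec:eigen}, which is not needed for that theorem, recovers the accompanying formula for the complex eigenvalues. Section~\ref{sec:conclusion} closes with a summary.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Matrices, Densities \& Operators}

Let $A:=(0,\infty)^n$. We identify vectors with diagonal matrices, so that $ab$ is the componentwise product and $\det a=a_1\cdots a_n$. We also write $x^s:=x_1^{s_1}\cdots x_n^{s_n}$. Matrices inside determinants are indexed by $j,k=1,\ldots,n$, unless stated otherwise.

Random matrices take values in $\GL(n,\C)$, and $U,U'$ denote Haar distributed unitary matrices, independent of everything else. A random matrix $X$ is \emph{right-invariant} if its law is unchanged under multiplication by a fixed unitary matrix from the right, and \emph{bi-unitarily invariant} if this holds on both sides. Let $a_X\in A$ be the vector of its squared singular values, in uniformly random order. If $X$ is right-invariant, then $X^*X$ has the law of $U^*a_XU$. If $X$ is bi-unitarily invariant, then it has the law of $U\sqrt{a_X}\,U'$, so its law is determined by that of $a_X$.

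Put $D_j:=x_j\,\partial/\partial x_j$ and $\delta:=(n-1,\ldots,1,0)$. For smooth $\psi\colon A\to\C$ define
\begin{align}
(L_n\psi)(x)&:=x^{-\delta}\,\Delta_n(D_1,\ldots,D_n)\,\psi(x),\label{eq:L}\\
(\Alt\psi)(x)&:=\sum_{\sigma\in\mathbb{S}_n}\sgn(\sigma)\,\psi(x_{\sigma(1)},\ldots,x_{\sigma(n)}).
\end{align}
The $D_j$ commute with dilations. Hence $\psi_b(x):=\psi(bx)$ satisfies
\begin{equation}
\label{eq:dilation}
(L_n\psi_b)(x)=b^{\delta}\,(L_n\psi)(bx),\qquad b\in A.
\end{equation}
We use the constants $c_n:=\prod_{j=0}^{n-1}j!$ and $\gamma_n:=n!\,c_n$.

\subsection{Pivots and Corners}

The \emph{pivots} of a positive definite matrix $H$ form the vector $r(H)\in A$ for which $r_1\cdots r_k$ is the $k$th leading principal minor of $H$, $k=1,\ldots,n$. We abbreviate $r_X:=r(X^*X)$. If $X=QR$ with $Q$ unitary and $R$ upper triangular with positive diagonal, then $X^*X=R^*R$, and so $r_X=(R_{11}^2,\ldots,R_{nn}^2)$.

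\begin{lemma}[Pivots of a Product]
\label{lem:pivots}
If $X_1$ and $X_2$ are independent and $X_1$ is right-invariant, then $r_{X_1X_2}$ has the same law as $r_{X_1}r_{X_2}$.
\end{lemma}

\begin{proof}
Take the QR decompositions $X_2=QR$ and $X_1Q=Q'R'$. Then $X_1X_2=Q'(R'R)$, so that $r_{X_1X_2}=r_{X_1Q}\,r_{X_2}$. Given $X_2$, the matrix $X_1Q$ has the law of $X_1$.
\end{proof}

\begin{lemma}[Eigenvalues of a Corner]
\label{lem:corner}
Let $n\ge2$ and $a_1<\cdots<a_n$, and let $H'$ be the upper left $(n-1)\times(n-1)$ corner of $H=U^*aU$. The increasingly ordered eigenvalues $y$ of $H'$ have the density
\[
(n-1)!\,\frac{\Delta_{n-1}(y)}{\Delta_n(a)}
\qquad\text{on the box}\quad
B:=(a_1,a_2)\times\cdots\times(a_{n-1},a_n).
\]
\end{lemma}

\begin{proof}
Let $P(z):=\prod_k(z-a_k)$, $\chi(z):=\prod_j(z-y_j)$ and $u_k:=|U_{kn}|^2$. A column of $U$ is a normalized complex Gaussian vector, so $u$ is uniform on the simplex $\{u_k>0,\ \sum_k u_k=1\}$. That is, $(u_1,\ldots,u_{n-1})$ has the constant density $(n-1)!$. By Cramer's rule,
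\[
\frac{\chi(z)}{P(z)}=\big[(z-H)^{-1}\big]_{nn}=\sum_{k=1}^n\frac{u_k}{z-a_k},
\qquad\text{so that}\qquad
u_k=\frac{\chi(a_k)}{P'(a_k)}.
\]
These formulas match the monic polynomials $\chi$ of degree $n-1$ with the vectors $u$ of sum one. All $u_k$ are positive exactly when $\chi$ changes sign between any two consecutive $a_k$. Thus $y\mapsto u$ is a bijection from $B$ onto the simplex. With $j,k=1,\ldots,n-1$, Cauchy's determinant gives its Jacobian as
\[
\left|\det\left[\frac{\chi(a_k)}{P'(a_k)}\,\frac{1}{a_k-y_j}\right]\right|
=\frac{\Delta_{n-1}(y)\,\Delta_{n-1}(a_1,\ldots,a_{n-1})}{\prod_{k<n}|P'(a_k)|}
=\frac{\Delta_{n-1}(y)}{\Delta_n(a)}.\qedhere
\]
\end{proof}

\subsection{Polynomial Ensembles}

We use the function spaces of \cite{KK}. The space $L^{1,m}_{[1,n]}$ consists of the real functions $f$ on $(0,\infty)$ for which $f,\ldots,f^{(m-1)}$ are locally absolutely continuous and
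\[
\int_0^\infty x^{\kappa-1}\,\big|(-x\,d/dx)^jf(x)\big|\,dx<\infty,
\qquad 1\le\kappa\le n,\quad 0\le j\le m.
\]
By Tonelli's theorem, $L^{1,0}_{[1,n]}$ is closed under the Mellin convolution
\[
(f\circledast g)(x):=\int_0^\infty f(t)\,g(x/t)\,\frac{dt}{t}.
\]

\begin{definition}[Polynomial Ensembles]
\label{def:PE}
(a) Let $w_0,\ldots,w_{n-1}\in L^{1,0}_{[1,n]}$. We say that $a_X$ is a \emph{polynomial ensemble} with weights $w=\{w_j\}$ if it has the probability density
\[
C[w]\,\Delta_n(a)\det[w_{j-1}(a_k)],\qquad a\in A,
\]
where $C[w]$ is the normalizing constant. If $X$ is also bi-unitarily invariant, we say that $X$ belongs to the \emph{polynomial random matrix ensemble} with these weights.

(b) The ensemble is of \emph{derivative type} with weight $\omega\in L^{1,n-1}_{[1,n]}$ if $w_j=(-x\,d/dx)^j\omega$ for $j=0,\ldots,n-1$. We then write $C[\omega]$ for $C[w]$.
\end{definition}

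In case (b), Vandermonde's formula turns the determinant into
\begin{equation}
\label{eq:q}
\det[w_{j-1}(t_k)]=\Delta_n(-D)\,q(t),\qquad q(t):=\omega(t_1)\cdots\omega(t_n).
\end{equation}

\section{Main Results}
\label{sec:main}

We first treat a matrix with a fixed spectrum.

\begin{proposition}[Pivots and Spectrum]
\label{prop:key}
Let $a\in A$ have distinct entries. For every smooth $\psi\colon A\to\C$,
\begin{equation}
\label{eq:key}
\E\,(L_n\psi)\big(r(U^*aU)\big)=c_n\,\frac{(\Alt\psi)(a)}{\Delta_n(a)}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Both sides are symmetric in $a$, so we may assume $a_1<\cdots<a_n$.

The product of the pivots is $\det a$, which lets us eliminate the last variable. For a function $f$ on $A$ and $y\in(0,\infty)^{n-1}$, put
\[
\tilde f(y):=f\Big(y,\frac{\det a}{\det y}\Big),
\qquad
\partial:=\frac{\partial^{\,n-1}}{\partial y_1\cdots\partial y_{n-1}}.
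\]
The chain rule gives $((D_j-D_n)f)^{\sim}=D_j\tilde f$ for $j<n$. Since $\Delta_n$ depends only on the differences of its arguments,
\[
(\Delta_n(D)\psi)^{\sim}
=\Delta_n(D_1,\ldots,D_{n-1},0)\,\tilde\psi
=(-1)^{n-1}\Delta_{n-1}(D)\big(\det y\cdot\partial\tilde\psi\big).
\]
The differences $D_k-D_j$ commute with multiplication by $\det y$. Moreover, the prefactor $x^{-\delta}$ of $L_n$ is that of $L_{n-1}$ divided by $\det y$. Therefore
\begin{equation}
\label{eq:recursion}
(L_n\psi)^{\sim}=(-1)^{n-1}L_{n-1}\,\partial\tilde\psi .
\end{equation}

Let $H$, $H'$ and $B$ be as in Lemma~\ref{lem:corner}. The first $n-1$ pivots of $H$ are those of $H'$, so the left side of Eq.~\eqref{eq:key} is the expectation of the function \eqref{eq:recursion} at $r(H')$. The law of $H'$ is invariant under conjugation by $\mathrm{U}(n-1)$. We may thus apply the induction hypothesis conditionally on the eigenvalues $y$ of $H'$. This produces a factor $1/\Delta_{n-1}(y)$, which cancels against the density in Lemma~\ref{lem:corner}. As $\partial$ commutes with $\Alt$, we get
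\begin{equation}
\label{eq:box}
\E\,(L_n\psi)(r(H))=(-1)^{n-1}\frac{c_n}{\Delta_n(a)}\int_B\partial\big(\Alt\tilde\psi\big)(y)\,dy .
\end{equation}

By the fundamental theorem of calculus, the integral is the sum of $\Alt\tilde\psi$ over the vertices of $B$, with one minus sign for each lower endpoint. Vertices with two equal coordinates contribute zero. The others are the $n$ points $\hat a_k$ obtained by deleting $a_k$ from $a$, and $\hat a_k$ carries the sign $(-1)^{k-1}$. At $y=\hat a_k$ the eliminated variable $\det a/\det y$ equals $a_k$. Hence
\[
(-1)^{n-1}\int_B\partial\big(\Alt\tilde\psi\big)(y)\,dy
=\sum_{k=1}^n(-1)^{n-k}\big(\Alt\tilde\psi\big)(\hat a_k)
=(\Alt\psi)(a),
\]
where the last step groups the permutations $\sigma\in\mathbb{S}_n$ according to $k=\sigma(n)$.
\end{proof}

\begin{corollary}[Pivots and Singular Values]
\label{cor:key}
Let $X$ be right-invariant.

(a) If $p\in C_c^\infty(A)$ is symmetric and $\psi=\Delta_n\,p$, then
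\[
\E\,(L_n\psi)(r_X)=\gamma_n\,\E\,p(a_X).
\]

(b) Suppose that $a_X$ has the density $\Delta_n h$, with $h$ antisymmetric. If $\psi$ is smooth, $L_n\psi$ is bounded and $\psi h$ is integrable, then
\[
\E\,(L_n\psi)(r_X)=\gamma_n\int_A\psi(a)\,h(a)\,da .
\]
\end{corollary}

\begin{proof}
Average Eq.~\eqref{eq:key} over $a=a_X$. In (a), its right side is $\gamma_np(a)$, and the identity extends by continuity to vectors $a$ with repeated entries. In (b), the $n!$ terms of $\Alt\psi$ have the same integral against $h$.
\end{proof}

We can now prove the theorem of Kieburg and K\"osters \cite[Theorem 3.3]{KK}.

\begin{theorem}[Transfer for Polynomial Ensembles]
\label{thm:transfer}
Let $X_1$ belong to the polynomial random matrix ensemble of derivative type with weight $\omega\in L^{1,n-1}_{[1,n]}$. Let $X_2$ be independent of $X_1$, and let $a_{X_2}$ be a polynomial ensemble with weights $w_0,\ldots,w_{n-1}\in L^{1,0}_{[1,n]}$. Then the squared singular values of $X_1X_2$ have the joint density
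\begin{equation}
\label{eq:transfer}
\gamma_n\,C[\omega]\,C[w]\;\Delta_n(x)\det\big[(\omega\circledast w_{j-1})(x_k)\big],\qquad x\in A .
\end{equation}
If $X_2$ is bi-unitarily invariant, then $X_1X_2$ belongs to the polynomial random matrix ensemble with weights $\omega\circledast w_0,\ldots,\omega\circledast w_{n-1}$.
\end{theorem}

\begin{proof}
Replacing $X_2$ by $X_2U$ changes no singular values, so we may assume that $X_2$ and $X_1X_2$ are right-invariant. Let $q$ be as in Eq.~\eqref{eq:q}, and let $\psi\in C_c^\infty(A)$.

The adjoint of $-D_j$ with respect to Lebesgue measure is $D_j+1$, and $\Delta_n(D_1+1,\ldots,D_n+1)=\Delta_n(D)$. Thus Corollary~\ref{cor:key}\,(b) and integration by parts give
\begin{equation}
\label{eq:parts}
\begin{split}
\E\,(L_n\psi)(r_{X_1})
&=\gamma_nC[\omega]\int_A\psi(t)\,\Delta_n(-D)q(t)\,dt\\
&=\gamma_nC[\omega]\int_A(L_n\psi)(t)\,t^{\delta}q(t)\,dt .
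\end{split}
\end{equation}
Here each variable is differentiated at most $n-1$ times, as the hypothesis on $\omega$ allows, and there are no boundary terms. By Eq.~\eqref{eq:dilation}, the two ends of Eq.~\eqref{eq:parts} remain equal when $L_n\psi$ is replaced by any of its dilates $(L_n\psi)(b\,\cdot\,)$.

Now take $\psi=\Delta_n\,p$ with $p\in C_c^\infty(A)$ symmetric. Then
\begin{align*}
\E\,p(a_{X_1X_2})
&=\gamma_n^{-1}\,\E\,(L_n\psi)(r_{X_1}r_{X_2})
&&\text{(Cor.~\ref{cor:key}\,(a), Lemma~\ref{lem:pivots})}\\
&=C[\omega]\;\E\int_A(L_n\psi)(t\,r_{X_2})\,t^{\delta}q(t)\,dt
&&\text{(Eq.~\eqref{eq:parts}, given $X_2$)}\\
&=C[\omega]\int_A\E\big[(L_n\psi_t)(r_{X_2})\big]\,q(t)\,dt
&&\text{(Eq.~\eqref{eq:dilation})}\\
&=\gamma_nC[\omega]C[w]\int_A\!\int_A\psi(tb)\det[w_{j-1}(b_k)]\,q(t)\,db\,dt
&&\text{(Cor.~\ref{cor:key}\,(b)).}
\end{align*}
Fubini's theorem applies in the third line because $L_n\psi$ is bounded and $t^\delta q(t)$ is integrable. The last integral converges absolutely because $\psi$ is bounded and $\omega$ and the $w_j$ are integrable. Substitute $x=tb$ for $b$, and carry out the integration over $t_k$ in the $k$th column of the determinant. The result is
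\[
\E\,p(a_{X_1X_2})=\gamma_nC[\omega]C[w]\int_Ap(x)\,\Delta_n(x)\det\big[(\omega\circledast w_{j-1})(x_k)\big]\,dx .
\]
The law of $a_{X_1X_2}$ and the function \eqref{eq:transfer} are both symmetric, so this identity extends to all $p\in C_c^\infty(A)$. Hence \eqref{eq:transfer} is the density of $a_{X_1X_2}$. The last claim follows because a product of independent bi-unitarily invariant matrices is bi-unitarily invariant.
\end{proof}

\begin{corollary}[Closure of the Derivative Type]
\label{cor:closure}
If $X_1$ and $X_2$ are independent and belong to the polynomial random matrix ensembles of derivative type with weights $\omega_1$ and $\omega_2$, then $X_1X_2$ belongs to the one with weight $\omega_1\circledast\omega_2$.
\end{corollary}

\begin{proof}
The map $f\mapsto e^uf(e^u)$ turns $\circledast$ into convolution on $\R$ and $-x\,d/dx$ into $1-d/du$. It sends $\omega_1$ into $L^1(\R)$ and $\omega_2$ into the Sobolev space $W^{n-1,1}(\R)$. The usual rule for differentiating a convolution therefore gives
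\[
\omega_1\circledast(-x\,d/dx)^j\omega_2=(-x\,d/dx)^j(\omega_1\circledast\omega_2),\qquad j\le n-1,
\]
and shows that $\omega_1\circledast\omega_2\in L^{1,n-1}_{[1,n]}$. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

\begin{remark}[A Deterministic Factor]
Let $X_2$ be a fixed matrix with distinct squared singular values $b_1,\ldots,b_n$. In the last line of the four-line computation above, use Proposition~\ref{prop:key} in place of Corollary~\ref{cor:key}\,(b). This shows that $a_{X_1X_2}$ has the density
\[
c_n\,C[\omega]\,\frac{\Delta_n(x)}{\Delta_n(b)}\det\Big[\frac{1}{b_j}\,\omega\Big(\frac{x_k}{b_j}\Big)\Big].
\]
See \cite{Kieburg} for a treatment of fixed factors by the spherical transform.
\end{remark}

\section{Pivots and Complex Eigenvalues}
\label{sec:eigen}

When both factors are of derivative type, \cite[Corollary 3.4]{KK} also gives the eigenvalue density of the product, by appeal to \cite[Theorem 3.5]{KKa}. We show that this too follows from Eq.~\eqref{eq:parts}.

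Two standard Jacobians are needed. Let $X$ have a bi-unitarily invariant Lebesgue density $f$, and put $F(z):=\int f(z+N)\,dN$ for $z\in\C^n$, where $N$ runs over the strictly upper triangular complex matrices. By the Jacobians of the QR and Schur decompositions (see e.g.\ \cite{Forrester}), the pivots and the randomly ordered eigenvalues of $X$ have densities proportional to
\begin{equation}
\label{eq:jacobians}
t^{\delta}F(\sqrt t\,)\qquad\text{and}\qquad|\Delta_n(z)|^2F(z),
\end{equation}
respectively. The first part of the next result is contained in \cite[Section 5]{KK}, and the second is \cite[Theorem 3.5]{KKa}.

\begin{proposition}[Pivots and Eigenvalues for the Derivative Type]
\label{prop:eigen}
Let $X$ belong to the polynomial random matrix ensemble of derivative type with weight $\omega$. Then $r_X$ has the density $\gamma_nC[\omega]\,t^\delta q(t)$, and the eigenvalues of $X$ have the joint density
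\begin{equation}
\label{eq:eigen}
\frac{c_n\,C[\omega]}{\pi^n}\,|\Delta_n(z)|^2\prod_{j=1}^n\omega(|z_j|^2),\qquad z\in\C^n .
\end{equation}
\end{proposition}

\begin{proof}
Take $\psi(x)=x^{\delta+is}$ with $s\in\R^n$. Then $L_n\psi=\Delta_n(\delta+is)\,x^{is}$ is bounded and $\psi\,\Delta_n(-D)q$ is integrable, so Corollary~\ref{cor:key}\,(b) applies. For $1\le\kappa\le n$ and $j\le n-2$, the function $x^\kappa(-x\,d/dx)^j\omega(x)$ lies in $W^{1,1}(\R)$ as a function of $\ln x$, and hence vanishes at $0$ and $\infty$. So there are again no boundary terms, and Eq.~\eqref{eq:parts} holds for this $\psi$. Dividing it by $\Delta_n(\delta+is)\ne0$ gives
\[
\E\,r_X^{\,is}=\gamma_nC[\omega]\int_At^{is}\,t^\delta q(t)\,dt .
\]
This is the characteristic function of $\ln r_X$, and the first claim follows.

Comparison with Eq.~\eqref{eq:jacobians} shows that $F(\sqrt t\,)$ is proportional to $q(t)$ almost everywhere. Since $f$ is invariant under left multiplication by diagonal unitary matrices, $F(z)$ depends only on $|z_1|,\ldots,|z_n|$. This proves Eq.~\eqref{eq:eigen} up to the constant. Expanding $|\Delta_n(z)|^2$ and integrating over the phases, we find
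\[
\int_{\C^n}|\Delta_n(z)|^2\prod_{j=1}^n\omega(|z_j|^2)\,dz
=n!\,\pi^n\int_At^\delta q(t)\,dt=\frac{\pi^n}{c_nC[\omega]}.\qedhere
\]
\end{proof}

In the situation of Corollary~\ref{cor:closure}, the eigenvalues of $X_1X_2$ therefore have the density \eqref{eq:eigen} with $\omega=\omega_1\circledast\omega_2$.

\section{Conclusion}
\label{sec:conclusion}

We have derived the transfer theorem from two facts: pivots multiply, and the operator $L_n$ converts averages over the pivots into averages over the singular values. The argument also explains the role of the derivative type. Its density contains the same Vandermonde operator as $L_n$, so an integration by parts leaves the product $\omega(t_1)\cdots\omega(t_n)$, which acts on a determinant one column at a time.

The complex field enters through the cancellation of $\Delta_{n-1}(y)$ in Eq.~\eqref{eq:box}, which leaves Lebesgue measure on a box. It would be interesting to see whether the convolution theorems for the other symmetry classes in \cite{FKK} admit equally direct proofs.

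\end{document}
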